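\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lf}{\mathfrak{f}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
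\DeclareMathOperator{\Span}{span}

\title[A short proof for shrinking submanifolds]{A short proof of equidistribution of expanding translates of shrinking submanifolds and non-improvability of Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a(t)=\diag(t^n,t^{-1},\ldots,t^{-1})$ act on a finite volume homogeneous space of a Lie group containing $\SL(n+1,\R)$. Shah and Yang proved that the $a(t)$-translates of balls of radius $t^{-1}$ on a nonplanar submanifold become equidistributed, provided the center avoids countably many hypersurfaces. Consequently, Dirichlet's theorem cannot be improved at almost any point of a nonplanar submanifold of $\R^n$. We give a short proof. The exceptional centers are located by an elementary criterion for two unipotent groups to generate $\SL(n+1,\R)$, in place of linear dynamics in general representations. A translation of the variable of integration reduces balls of any dimension to curves.
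\end{abstract}

\maketitle

\section{Introduction}

For $z\in\R^n$, $0<\lambda\leq1$ and $N\in\N$, consider the following two systems in integer unknowns:
\begin{gather}
|q_1z_1+\dots+q_nz_n-p|\leq\lambda N^{-n},\qquad 0<\max_i|q_i|\leq\lambda N;\label{eq:A}\\
\max_i|qz_i-p_i|\leq\lambda N^{-1},\qquad 0<|q|\leq\lambda N^n.\label{eq:B}
\end{gather}
Dirichlet's theorem solves both when $\lambda=1$. It is said to be improvable at $z$ if, for some $\lambda<1$, one of the systems is solvable for all large $N$. Davenport and Schmidt~\cite{DS} showed that such $z$ form a null set, and they began the study of the same question on curves. Kleinbock and Weiss~\cite{KW} treated nondegenerate manifolds for small $\lambda$. The full range $\lambda<1$ was reached by Shah~\cite{Sh09} for analytic curves, by Shi and Weiss~\cite{SW} for $C^2$ curves in the plane, and by Shah and Yang~\cite{SY} for differentiable submanifolds that are nonplanar in the sense of Pyartli~\cite{Py}. This article gives a simpler proof of the main results of \cite{SY}, which are Theorems~\ref{thm:Dirichlet} and~\ref{thm:main} below.

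\begin{definition}[Nonplanar maps]\label{def:nonplanar}
Let $1\leq d\leq n$, put $m=n-d+1$, and let $\Omega\subset\R^d$ be open. A $C^n$ map $\phi:\Omega\to\R^{n+1}$ is \emph{projectively nonplanar} if the following hold at every $s\in\Omega$.
\begin{enumerate}
\item The space $\cT=D\phi(s)\R^d$ has dimension $d$ and does not contain $\phi(s)$.
\item There is an $(m+1)$-dimensional subspace $\cL\ni\phi(s)$ with $\cT+\cL=\R^{n+1}$ such that, for a regular parametrization $c$ of the curve $\phi^{-1}(\cL)$ near $c(0)=s$, the derivatives of $\phi\circ c$ at $0$ of orders $0,\ldots,m$ form a basis of $\cL$.
\end{enumerate}
A map $\psi:\Omega\to\R^n$ is \emph{nonplanar} if $(1,\psi)$ is projectively nonplanar.
\end{definition}

Here $\phi^{-1}(\cL)$ is a $C^n$ curve near $s$ by transversality, and the chain rule shows that the choice of $c$ does not matter.

\begin{theorem}[{\cite[Theorem 1.2]{SY}}]\label{thm:Dirichlet}
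Let $\psi:\Omega\to\R^n$ be nonplanar and $(n+1)$-times differentiable, and let $\cN\subset\N$ be infinite. For almost every $s\in\Omega$ and every $\lambda<1$, there are infinitely many $N\in\cN$ for which neither \eqref{eq:A} nor \eqref{eq:B} is solvable at $z=\psi(s)$.
\end{theorem}

\subsubsection*{Notation}
Put $G=\SL(n+1,\R)$ and $a(t)=\diag(t^n,t^{-1},\ldots,t^{-1})$ for $t>0$. We fix a Lie group $L$ containing $G$, a lattice $\Lambda$ in $L$, and a point $x\in L/\Lambda$. By Ratner's theorem (Theorem~\ref{thm:Ratner}), $\cl{Gx}$ is a finite volume orbit of a closed connected group containing $G$. Its invariant probability measure is denoted by $\mu_x$. We also fix a continuous map $\Phi:\Omega\to G$, and write $\phi(s)$ for the top row of $\Phi(s)$.

\begin{theorem}[{\cite[Theorem 1.4]{SY}}]\label{thm:main}
Assume that $\phi$ is projectively nonplanar and $(n+1)$-times differentiable. There is a set $E_x\subset\Omega$, covered by countably many $C^1$ submanifolds of dimension $d-1$, such that
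\begin{equation}\label{eq:local}
\lim_{t\to\infty}\frac1{\vol(C)}\int_C f\bigl(a(t)\Phi(s+t^{-1}\eta)x\bigr)\,d\eta=\int f\,d\mu_x
\end{equation}
for all $s\in\Omega\setminus E_x$, all $f\in C_c(L/\Lambda)$, and all bounded measurable $C\subset\R^d$ of positive volume. Moreover, every absolutely continuous probability measure $\nu$ on $\Omega$ satisfies
\begin{equation}\label{eq:global}
\lim_{t\to\infty}\int_\Omega f\bigl(a(t)\Phi(s)x\bigr)\,d\nu(s)=\int f\,d\mu_x,\qquad\forall f\in C_c(L/\Lambda).
\end{equation}
\end{theorem}

The hypothesis on $\phi$ is in force from \S\ref{sec:identity} on.

\subsubsection*{Deduction of Theorem~\ref{thm:Dirichlet} from Theorem~\ref{thm:main}}
We use Dani's correspondence, as in \cite{KW,Sh09}. Take $L=G$, $\Lambda=\SL(n+1,\Z)$, $x=\Z^{n+1}$ and $\Phi(s)=\bigl(\begin{smallmatrix}1&\psi(s)\\0&I_n\end{smallmatrix}\bigr)$. For $\lambda<1$, let $O_\lambda$ be the set of unimodular lattices such that neither the lattice nor its dual has a nonzero vector in $[-\lambda,\lambda]^{n+1}$. This set is open and contains $\Z^{n+1}$. For $z=\psi(s)$, the lattice $a(N)\Phi(s)x$ consists of the vectors $(N^n(q\cdot z-p),N^{-1}q)$, and its dual consists of the vectors $(N^{-n}q,N(p-qz))$. So neither system is solvable when this lattice lies in $O_\lambda$.

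Fix $N_0$, and let $A$ be the set of $s$ with $a(N)\Phi(s)x\notin O_\lambda$ for all $N\in\cN$, $N\geq N_0$. If $A$ had positive measure, \eqref{eq:global} would fail for $\nu$ concentrated on $A$ and a nonzero $f\geq0$ supported in $O_\lambda$. Taking the union over $N_0$ and rational $\lambda$ finishes the proof.\qed

\subsubsection*{Earlier proofs and the present one}
The proof in \cite{SY} has three parts. First, a matrix identity turns a translated curve into a polynomial trajectory, to which a theorem of Shah~\cite{Sh94} applies. Second, a ball is fibered in polar coordinates by rotated copies of Pyartli's twisted curve, and the limits along different fibers are compared by a Baire category argument. Third, the exceptional set is studied in an auxiliary representation of $G$. This part relies on the linear dynamical result \cite[Corollary 4.4]{Sh09} and on an analysis of accumulation points. The sequel \cite{SY2} treats weighted flows by linearization and further results on representations, and it refers to \cite{SY} for the passage to $d>1$.

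We keep the identity of Shah and Yang and the curve of Pyartli, and prove both below. The dynamical input is also the same, namely the theorems of Ratner and Shah. The second and third parts are replaced.

The main new step is Proposition~\ref{prop:generate}. A curve through $s$ determines a nilpotent matrix $B$ with kernel $\R\phi(s)$. We show by direct matrix multiplication that the powers of two such matrices generate $\Lie(G)$, unless the kernel of one lies in the image of the other. Thus each proper subgroup confines $\phi(s)$ to one hyperplane. This is in the spirit of McLaughlin's work on groups generated by transvections~\cite{Mc} and of the classification of overgroups of regular unipotent elements~\cite{SS}, but neither is used.

This criterion sees only the point $\phi(s)$, so all nondegenerate curves through a nonexceptional point have the same limit, and no comparison is needed. A translation of $\eta$ then gives \eqref{eq:local} on average over $t$, and the classical Tauberian argument for slowly oscillating functions removes the average. All dimensions $d$ are handled together. We do not compute the limits at exceptional points; they are described in \cite[Theorem 4.1]{SY}.

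\subsubsection*{Organization of the article}
The identity is proved in \S\ref{sec:identity} and applied to curves in \S\ref{sec:curves}. We pass to balls in \S\ref{sec:balls}, and in \S\ref{sec:exceptional} we bound the exceptional set and finish the proof. Shah's theorem is formulated in \cite{Sh94} for linear groups, whereas \cite{SY} quotes it for every Lie group $L$. For completeness, the appendix derives the case we need for nonlinear $L$.

\section{Nondegenerate curves and the basic identity}\label{sec:identity}

From now on matrices act on row vectors from the right, and $\ker$ and $\im$ refer to this action. A real $(n+1)\times(n+1)$ matrix $B$ is \emph{regular nilpotent} if $B^{n+1}=0\neq B^n$. Then $\ker B$ is a line and $\im B$ is a hyperplane. For such $B$ put
\[
N_B=I+\Span\{B,\ldots,B^n\},\qquad P_B(t)=(I-tB)^{-1}=\sum_{k=0}^nt^kB^k .
\]
The set $N_B$ is a connected abelian unipotent subgroup of $G$ containing $P_B(\R)$, and its Lie algebra is $\Span\{B,\ldots,B^n\}$. The matrices $P_B(t)^{-1}P_B'(t)=\sum_{k=1}^nt^{k-1}B^k$ span this Lie algebra. Hence every closed subgroup containing $P_B(\R)$ contains $N_B$.

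Let $s\in\Omega$, and let $\gamma:\R\to\R^d$ be a polynomial map with $\gamma(0)=s$. Write
\[
v_k=\frac1{k!}(\phi\circ\gamma)^{(k)}(0),\qquad 0\leq k\leq n+1.
\]
We call $\gamma$ a \emph{nondegenerate curve through $s$} if $v_0,\ldots,v_n$ is a basis of $\R^{n+1}$.

\begin{lemma}[{Basic identity, after \cite[Lemma 2.1]{SY}}]\label{lem:identity}
Let $\gamma$ be a nondegenerate curve through $s$. There is a regular nilpotent matrix $B$ with $\phi(s)B=0$ such that, for large $t$,
\[
a(t)\Phi(\gamma(1/t))=\xi(t)P_B(t),
\]
where $\xi(t)$ converges in $G$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Define $B$ by $v_0B=0$ and $v_kB=v_{k-1}$ for $1\leq k\leq n$. Put $r=1/t$ and $\xi(t)=a(t)\Phi(\gamma(r))(I-tB)\in G$. By telescoping,
\[
(v_0+rv_1+\dots+r^nv_n)(rI-B)=r^{n+1}v_n.
\]
The top row of $\xi(t)$ is $r^{-n-1}\phi(\gamma(r))(rI-B)$, so by Taylor's formula it tends to $v_n-v_{n+1}B$. The other rows of $\xi(t)$ are those of $\Phi(\gamma(r))(rI-B)$, and they converge because $\Phi$ is continuous. The limit matrix has determinant $1$.
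\end{proof}

\section{Polynomial trajectories and translates along curves}\label{sec:curves}

We use the following two theorems. Recall that finite dimensional representations of $G$ are polynomial; in particular, unipotent elements of $G$ are $\Ad$-unipotent in $L$.

\begin{theorem}[Ratner \cite{Ra1,Ra2}]\label{thm:Ratner}
Let $F$ be $G$ or a connected unipotent subgroup of $G$. Then $\cl{Fx}=Hx$ for a closed connected subgroup $H$ of $L$ containing $F$, and $Hx$ carries an $H$-invariant probability measure that is ergodic for $F$. For fixed $x$, only countably many groups $H$ arise in this way.
\end{theorem}

For the countability, see \cite[Theorem 1.1]{Ra1} or \cite[Proposition 2.1]{DM}. We write $H_B$ for the group $H$ attached to $F=N_B$.

A curve $y(t)$ in $L/\Lambda$, defined for $t\geq t_0$, is \emph{equidistributed} for a measure $\mu$ if $\frac1T\int_{t_0}^Tf(y(t))\,dt\to\int f\,d\mu$ as $T\to\infty$ for all $f\in C_c(L/\Lambda)$.

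\begin{theorem}[{Shah \cite[Theorem 1.1]{Sh94}}]\label{thm:Shah}
Let $L'$ be a closed subgroup of some $\SL(l,\R)$, let $\Lambda'$ be a lattice in $L'$, and let $x'\in L'/\Lambda'$. Let $Q:\R\to L'$ have polynomial entries, with $Q(0)=I$. Then there is a closed subgroup $H\supset Q(\R)$ of $L'$ such that $Hx'$ is closed and $Q(t)x'$ is equidistributed for an $H$-invariant probability measure on $Hx'$.
\end{theorem}

\begin{corollary}\label{cor:poly}
If $G\subset H_B$, then $P_B(t)x$ is equidistributed for $\mu_x$.
\end{corollary}

\begin{proof}
We have $\cl{N_Bx}=H_Bx=\cl{Gx}$. Replacing $L$ by $H_B$, we may assume that $L$ is connected, $N_Bx$ is dense, and $\mu_x$ is $L$-invariant. If $L$ is a closed linear group, apply Theorem~\ref{thm:Shah} to $Q=P_B$. The resulting group $H$ contains $N_B$, so $Hx=L/\Lambda$ and $H=L$. The appendix reduces the general case to this one.
\end{proof}

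\begin{definition}\label{def:exceptional}
A row vector is \emph{exceptional} if it lies in $\ker B$ for some regular nilpotent $B$ with $G\not\subset H_B$. We put
\[
E_x=\{s\in\Omega:\phi(s)\text{ is exceptional}\}.
\]
\end{definition}

\begin{theorem}\label{thm:curve}
If $s\in\Omega\setminus E_x$ and $\gamma$ is a nondegenerate curve through $s$, then $a(t)\Phi(\gamma(1/t))x$ is equidistributed for $\mu_x$.
\end{theorem}

\begin{proof}
Take $B$ and $\xi(t)\to\xi\in G$ from Lemma~\ref{lem:identity}. Since $\phi(s)B=0$ and $s\notin E_x$, we have $G\subset H_B$. For $f\in C_c(L/\Lambda)$, uniform continuity gives
\[
f\bigl(a(t)\Phi(\gamma(1/t))x\bigr)-f\bigl(\xi P_B(t)x\bigr)\to0.
\]
Now use Corollary~\ref{cor:poly} and the $G$-invariance of $\mu_x$.
\end{proof}

\section{Translates of shrinking balls}\label{sec:balls}

\begin{theorem}\label{thm:balls}
The limit \eqref{eq:local} holds at every $s\in\Omega\setminus E_x$.
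\end{theorem}

Nonplanarity enters, here and later, only through the next lemma.

\begin{lemma}[{After Pyartli \cite[Lemma 5]{Py}}]\label{lem:Pyartli}
There is a nondegenerate curve through every $s\in\Omega$.
\end{lemma}

\begin{proof}
Take $\cL$ from Definition~\ref{def:nonplanar}, and a linear surjection $\pi:\R^{n+1}\to\R^{d-1}$ with kernel $\cL$. Then $\pi\circ\phi$ vanishes at $s$ and is a submersion there. So there is a local $C^n$ diffeomorphism $\Psi:(\R\times\R^{d-1},0)\to(\Omega,s)$ with $\pi(\phi(\Psi(r,y)))=y$. Put
\[
c(r)=\Psi(r,0),\qquad\gamma(r)=\Psi(r,r^{m+1},\ldots,r^n),
\]
and let $v_0,\ldots,v_n$ be the Taylor coefficients of $\phi\circ\gamma$ at $0$. The curve $c$ parametrizes $\phi^{-1}(\cL)$, and $\phi(\gamma(r))-\phi(c(r))=O(r^{m+1})$. Hence $v_0,\ldots,v_m$ is a basis of $\cL$. Since $\pi(\phi(\gamma(r)))=(r^{m+1},\ldots,r^n)$, the vectors $v_{m+1},\ldots,v_n$ form a basis modulo $\cL$. Finally, replacing $\gamma$ by its Taylor polynomial of degree $n$ does not change $v_0,\ldots,v_n$.
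\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
For $t\geq t_0$, with $t_0$ large, put
\[
J(t)=\int_Cf\bigl(a(t)\Phi(s+t^{-1}\eta)x\bigr)\,d\eta,\qquad M=\vol(C)\int f\,d\mu_x.
\]
We must show that $J(t)\to M$.

\smallskip\noindent\emph{Convergence on average.}
By Lemma~\ref{lem:Pyartli}, there is a polynomial map $\beta$ with $\beta(0)=\beta'(0)=0$ such that
\[
\gamma_w(r)=s+rw+\beta(r)
\]
is nondegenerate for at least one $w\in\R^d$. By the chain rule, $\det(v_0,\ldots,v_n)$ is a polynomial in $w$. Hence $\gamma_w$ is nondegenerate for almost every $w$.

Substitute $\eta=w+t\beta(1/t)$, so that $s+t^{-1}\eta=\gamma_w(1/t)$. This translates $C$ by a vector tending to $0$. Therefore
\[
J(t)=\int_Cf\bigl(a(t)\Phi(\gamma_w(1/t))x\bigr)\,dw+o(1).
\]
By Fubini's theorem, Theorem~\ref{thm:curve} and bounded convergence,
\begin{equation}\label{eq:average}
\int_{t_0}^TJ(t)\,dt=MT+o(T).
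\end{equation}

\smallskip\noindent\emph{Removing the average.}
For $\kappa\geq1$, rescaling $\eta$ gives
\[
J(\kappa t)=\kappa^d\int_{C/\kappa}f\bigl(a(\kappa)a(t)\Phi(s+t^{-1}\eta)x\bigr)\,d\eta .
\]
It follows that
\[
|J(\kappa t)-J(t)|\leq\vol(C)\sup_y|f(a(\kappa)y)-f(y)|+\|f\|_\infty\|\kappa^d1_{C/\kappa}-1_C\|_1.
\]
The right side does not depend on $t$ and tends to $0$ as $\kappa\to1$. So, given $\epsilon>0$, there is $\kappa>1$ such that for all $t\geq t_0$ the mean of $J$ over $[t,\kappa t]$ is within $\epsilon$ of $J(t)$. By \eqref{eq:average}, this mean tends to $M$. Hence $\limsup_{t\to\infty}|J(t)-M|\leq\epsilon$.
\end{proof}

\section{The exceptional set and equidistribution of nonplanar manifolds}\label{sec:exceptional}

\begin{proposition}\label{prop:generate}
Let $B$ and $B'$ be regular nilpotent matrices with $\ker B'\not\subset\im B$. If a closed subgroup $F$ of $G$ contains $N_B$ and $N_{B'}$, then $F=G$.
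\end{proposition}

\begin{proof}
Let $\lf=\Lie(F)$. The matrix $B^n$ has rank one, so $B^n=\ell v$ for a column $\ell$ and a row $v$. Then
\[
vB=0,\qquad v\ell=0,\qquad \im B=\{y:y\ell=0\}.
\]
The last nonzero term of the sequence $v,vB',v(B')^2,\ldots$ spans $\ker B'$. It therefore has the form $vX$, with $X=(B')^k$ and
\[
vX\ell\neq0.
\]
Here $k\geq1$ because $v\ell=0$, so $X\in\lf$. Both $B^nX\ell=(vX\ell)\ell$ and $vXB^n=(vX\ell)v$ are nonzero. Since $B^{n+1}=0$, it follows that
\begin{equation}\label{eq:bases}
\{B^jX\ell\}_{j=0}^n\ \text{ and }\ \{vXB^j\}_{j=0}^n
\end{equation}
are bases of the spaces of columns and of rows, respectively.

For a nonzero row $y$, let $\lu_y$ be the $n$-dimensional space of matrices $cy$, where $c$ is a column with $yc=0$. We claim that $\lu_v\subset\lf$. The polynomial $(I-tB)XP_B(t)$ takes its values in $\lf$, because $I-tB\in F$. So $\lf$ contains its coefficient of $t^{n+1}$, which is
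\[
-BXB^n=-(BX\ell)v.
\]
Since $B\in\lf$ and $[B,cv]=(Bc)v$ for every column $c$, we get $(B^jX\ell)v\in\lf$ for $1\leq j\leq n$. These $n$ matrices lie in $\lu_v$, and they are independent by \eqref{eq:bases}. This proves the claim.

As $g^{-1}\lu_vg=\lu_{vg}$, we have $\lu_y\subset\lf$ for every $y\in vF$. The span of $vF$ is invariant under $\lf$, so it contains the basis $\{vXB^j\}$. Hence $vF$ contains a basis $y_0,\ldots,y_n$ of $\R^{n+1}$. In this basis, the spaces $\lu_{y_j}$ contain all the off-diagonal matrix units, and these generate $\Lie(G)$. Thus $F=G$.
\end{proof}

\begin{corollary}\label{cor:hyperplanes}
The exceptional vectors lie in countably many hyperplanes.
\end{corollary}

\begin{proof}
Only countably many groups $H\not\supset G$ are of the form $H_B$. For each of them, fix one such $B$. If $H_{B'}=H$, then Proposition~\ref{prop:generate}, applied to the proper subgroup $H\cap G$, gives $\ker B'\subset\im B$.
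\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:balls} gives \eqref{eq:local} outside $E_x$. By Corollary~\ref{cor:hyperplanes}, $E_x$ is covered by the zero sets of countably many functions $h(s)=\phi(s)\ell$, where $\ell$ is a nonzero column. Let $h(s)=0$. By Lemma~\ref{lem:Pyartli}, some partial derivative of $h$ of order at most $n$ is nonzero at $s$. Taking one of least order, we see that $s$ belongs to
\[
\{\partial^\alpha h=0,\ \nabla\partial^\alpha h\neq0\}
\]
for some multi-index $\alpha$ with $|\alpha|<n$. By the implicit function theorem, each of these finitely many sets is a $C^1$ submanifold of dimension $d-1$. This proves the assertion about $E_x$; in particular, $E_x$ is null.

To prove \eqref{eq:global}, let $\rho$ be the density of $\nu$ and put $f_t(s)=f(a(t)\Phi(s)x)$. Extend both by zero to $\R^d$, and let $C$ be a cube of volume $1$. Since translation is continuous in $L^1$,
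\begin{align*}
\int f_t\rho\,ds&=\int_C\int f_t(s+t^{-1}\eta)\,\rho(s+t^{-1}\eta)\,ds\,d\eta\\
&=\int\Bigl[\int_Cf_t(s+t^{-1}\eta)\,d\eta\Bigr]\rho(s)\,ds+o(1).
\end{align*}
The bracket is bounded, and by \eqref{eq:local} it tends to $\int f\,d\mu_x$ for almost every $s\in\Omega$. Dominated convergence gives \eqref{eq:global}.
\end{proof}

\appendix

\section{Polynomial trajectories in nonlinear groups}

We complete the proof of Corollary~\ref{cor:poly}, using standard arguments of Dani~\cite{Da} and Furstenberg~\cite{Fu}. As arranged there, $L$ is connected, $N_Bx$ is dense in $L/\Lambda$, and $\mu_x$ is $L$-invariant. The measure $\mu_x$ is ergodic for $G$. By Moore's theorem~\cite{Mo}, it is then ergodic for the noncompact subgroup $U=\exp(\R B^n)$.

Let $Z$ be the center of $L$ and put $S=\cl{Z\Lambda}$. Commutators of elements of $S$ lie in the discrete group $\Lambda$, so $S^0$ centralizes $\Lambda$. For $Y\in\Lie(S)$, the map $g\Lambda\mapsto\Ad(g)Y$ is therefore well defined. It is polynomial along $U$-orbits, so by Poincar\'e recurrence it is constant along almost all of them. By ergodicity and continuity it is constant. Hence $S^0\subset Z$, and $S=Z\Lambda$.

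It follows that $\Lambda'=S/Z$ is a lattice in $L'=L/Z$. The group $K=Z/(Z\cap\Lambda)\cong S/\Lambda$ has finite Haar measure \cite[Lemma 1.6]{Rag}, so it is compact, and $L'/\Lambda'$ is the quotient of $L/\Lambda$ by $K$. A connected Lie group with a faithful representation has one with closed image \cite{Go}. This applies to $L'\cong\Ad L$, so Theorem~\ref{thm:Shah} shows that the image of $P_B(t)x$ in $L'/\Lambda'$ is equidistributed for the $L'$-invariant probability measure. Thus any weak-$*$ limit $\sigma$ of the time averages along $P_B(t)x$ is a probability measure with
\[
\int_Kk\sigma\,dk=\mu_x.
\]

For $\tau\in\R$, put $\theta(t)=t+\tau t^{1-n}$. As $t\to\infty$, the difference $\theta(t)-t$ stays bounded, $\theta'(t)\to1$, and
\[
P_B(\theta(t))P_B(t)^{-1}=\exp\sum_{k=1}^n\frac{\theta(t)^k-t^k}{k}B^k\longrightarrow\exp(\tau B^n).
\]
The change of variable $\theta$ shows that $\sigma$ is $U$-invariant, and hence so is every $k\sigma$. Since $\mu_x$ is $U$-ergodic, $k\sigma=\mu_x$ for almost every $k\in K$. As $\mu_x$ is $K$-invariant, $\sigma=\mu_x$.\qed

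\end{document}
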